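# The worst-case complexity of the double oracle algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double oracle algorithm of McMahan et al. (ICML 2003) solves a zero-sum game by repeatedly solving a restricted game and adding a best response for each player. Zhang and Sandholm (IJCAI 2024) showed that it can take exponentially many iterations on zero-sum extensive-form games if an adversary chooses the initial strategies, the restricted equilibria and the best responses. Whether benign choices make it polynomial on these games remained open.

We show that they do not. We construct zero-sum extensive-form games of size polynomial in $n$ on which *every* run takes more than $2^n$ iterations, even to reach a fixed constant accuracy. This holds for all initial strategies and all ways of breaking ties. We also remove adversarial tie-breaking from the constant-accuracy lower bound for fully observable stochastic games.

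## 1 Introduction

We study two-player zero-sum games given by a game tree or by an acyclic graph of states. Such games have exponentially many pure strategies, but a best response to a fixed opponent is comparatively easy to find.

The double oracle algorithm [15] builds on this. It keeps a population of pure strategies for each player, computes an equilibrium of the game restricted to the populations, and adds best responses to that equilibrium. It is the basis of the policy-space response oracle methods of multi-agent reinforcement learning [11], and in practice it tends to need few iterations.

The algorithm is also interesting from the viewpoint of complexity. Zero-sum extensive-form games can be solved in polynomial time by linear programming [9], so one may hope that double oracle is polynomial too. However, it leaves three choices unspecified: the initial strategies, the restricted equilibrium, and the best responses. A lower bound that depends on these choices might be avoided by any sensible implementation.

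**Related work.** Variants that expand the game tree instead of a population need only polynomially many expansions [3, 13]. Assos et al. [2] bound the iterations of an alternating variant by a threshold dimension of the game.

For the original algorithm, the closest work is by Zhang and Sandholm [17]. Their zero-sum results are listed in Table 1. Their bound for game trees needs all three choices to be adversarial. Their constant-accuracy bound for fully observable stochastic games needs adversarial best responses. They avoid ties at constant accuracy only in a partially observable stochastic game, whose game tree has exponential size.

Dziwoki and Horčík [6] showed that randomly perturbed best responses solve two of these examples quickly. The analogous question about ties has been studied for fictitious play, where slow convergence was first shown with adversarial ties [4] and later with unique best responses [1].

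Our starting point is a result on a different algorithm. Van Dijk, Loho and Maat [5] proved that symmetric strategy improvement for parity games is exponential under every improvement rule. Their idea is that an optimal reply to a poor strategy may be poor as well, so that two players guided by such replies keep distracting each other. A self-similar game makes them repeat all their work after each important switch, and the rule never gets a choice that matters. We apply this idea to double oracle.

**Our contribution.** Our main result removes all three adversarial assumptions for game trees.

**Theorem 1.** *There is a constant $\varepsilon_0>0$ with the following property. For every $n\ge1$ there is a zero-sum extensive-form game $G_n$, with $O(n^{13})$ nodes and payoffs in $[-1,1]$, on which every run of the double oracle algorithm with accuracy $\varepsilon\le\varepsilon_0$ takes more than $2^n$ iterations. This holds independently of the initial strategies, the restricted equilibria and the best responses that are chosen.*

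Each player moves at most twice in $G_n$, and there is an equilibrium in which each player mixes three pure strategies. No such theorem can hold for a game with a pure equilibrium, because the algorithm could start there. For those games we use random initial strategies, as in [17].

**Theorem 2.** *For every $n\ge 1$ there are*

1. *a fully observable zero-sum stochastic game with $n+3$ states and $O(n^2)$ actions, and*
2. *a zero-sum extensive-form game of size polynomial in $n$,*

*each with payoffs in $[-1,1]$ and a pure equilibrium, such that the following holds with probability at least $1-1/n$ over uniformly random initial strategies. For every accuracy $\varepsilon<1/2$, the algorithm takes more than $2^n$ iterations. In the first $2^n$ of them, the restricted equilibrium and the best responses are unique.*

| Result | Game | Size | Start | Ties | Accuracy |
|---|---|---|---|---|---|
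| [17, Thm. 3.1] | fully observable stochastic | $O(n)$ | any | any | $2^{-\Theta(n)}$ |
| [17, Thm. 3.2] | partially observable stochastic | $O(n)$ | random | any | constant |
| [17, Thm. 3.3] | fully observable stochastic | $O(n)$ | random | adversarial | constant |
| [17, Thm. 3.5] | fully observable tree | $O(n)$ | adversarial | adversarial | $\Theta(1/n)$ |
| Theorem 2(1) | fully observable stochastic | $O(n)$ | random | any | constant |
| Theorem 1 | tree | $\mathrm{poly}(n)$ | any | any | constant |

*Table 1: Lower bounds of $2^{\Omega(n)}$ iterations in zero-sum games. Size counts states or nodes.*

**Technical overview.** We make the players simulate a binary counter. Each counter value beats all earlier ones, but the most profitable reply to it is the very next value. An optimal strategy is available throughout and is never chosen, because it wins by less. In a stochastic game this can be done with one state per bit.

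In a small tree, one play cannot inspect all the bits. We therefore store every prefix of the counter modulo many small primes and let chance inspect one entry of each player. A clock attached to each entry makes the rewards for correct counting nearly irrelevant against older strategies.

To handle arbitrary initial strategies we use three copies of this game, of which at least one is initially untouched. We cannot predict the run in the other two copies. Instead, we use Hilbert's inequality to show that they can no longer interfere once the untouched counter starts.

**Paper organization.** Section 2 gives the definitions, and Section 3 gives a condition that forces the run. Sections 4 and 5 present the counters for stochastic games and for trees, and prove Theorem 2. Section 6 proves Theorem 1. We discuss limitations in Section 7.

## 2 Preliminaries

**Games.** All our games are finite, zero-sum and *symmetric*: both players have the same pure strategies, and the expected payoff $u(x,y)$ for playing $x$ against $y$ satisfies $u(x,y)=-u(y,x)$. We extend $u$ bilinearly to mixed strategies. Payoff tables are always completed by antisymmetry. We write $[A]$ for the indicator of a statement $A$.

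An *extensive-form game* is a finite game tree with chance moves, information sets and perfect recall. Simultaneous moves are modelled by information sets. We identify pure strategies that differ only where the player's own moves prevent play from arriving. Such strategies have the same payoffs, so this does not affect the algorithm.

A *fully observable stochastic game* is played on an acyclic graph of states. In each nonterminal state the players act simultaneously, and their actions determine the distribution of the next state. Payoffs are given at terminal states. As in [17], a pure strategy maps the sequence of states seen so far to an action.

A *uniformly random* pure strategy chooses an independent uniform action at every decision point.

**The double oracle algorithm.** At a pair of mixed strategies $(\sigma,\tau)$, the *gain* of a strategy $x$ is $u(x,\tau)-u(\sigma,\tau)$ for player 1, and $u(x,\sigma)-u(\tau,\sigma)$ for player 2.

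> **Algorithm 1: Double oracle with accuracy $\varepsilon\ge0$**
>
> 1. Start with populations $X=\{x_0\}$ and $Y=\{y_0\}$ of pure strategies.
> 2. Find an equilibrium $(\sigma,\tau)$ of the game restricted to $X\times Y$.
> 3. Find pure best responses $x$ to $\tau$ and $y$ to $\sigma$ in the whole game.
> 4. If both have gain at most $\varepsilon$, return $(\sigma,\tau)$.
> 5. Add $x$ to $X$ and $y$ to $Y$, and go to 2.

A *run* is any execution, with arbitrary choices in lines 1–3. A strategy in a player's own population has gain at most $0$. Hence every iteration except the last adds a new strategy, and every run terminates.

## 3 Runs without choices

The following definition extracts what we need from the bigger-number game of [17].

**Definition 3.** A sequence $s_0,\dots,s_T$ of pure strategies is a *ladder* if

- **(L1)** for $t<T$, the unique best response to $s_t$ is $s_{t+1}$, and $u(s_{t+1},s_t)\ge1/2$;
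- **(L2)** $u(s_t,s_{t'})>0$ whenever $t'<t$.

A pure strategy $z$ is an *entry* to the ladder if its unique best response is $s_0$, with $u(s_0,z)\ge1/2$, and if $u(s_t,z)>0$ for all $t$.

**Lemma 4.** *Let $x_0,y_0$ be entries with $u(x_0,y_0)=0$, and let $\varepsilon<1/2$. In the first $T+1$ iterations, both players add $s_0,\dots,s_T$ in this order. The restricted equilibria and best responses in these iterations are unique.*

*Proof.* The first iteration adds $s_0$ by the definition of an entry. Suppose both players have added $s_0,\dots,s_t$, with $t<T$. A restricted equilibrium satisfies
$$u(s_t,\tau)+u(s_t,\sigma)\le u(\sigma,\tau)+u(\tau,\sigma)=0.$$
Since $s_t$ has positive payoff against every other strategy in $X\cup Y$, this forces $\sigma=\tau=s_t$. By (L1), both players add $s_{t+1}$, with gain at least $1/2$. ∎

## 4 Counterexample for stochastic games

For integers $t,i\ge0$, let $R_i(t)=\lfloor t/2^i\rfloor$. The parity of $R_i(t)$ is bit $i$ of $t$. We use two facts about binary counting.

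- **(C1)** If $z$ is the position of the lowest zero bit of $t$, then $R_i(t+1)=R_i(t)+[i\le z]$.
- **(C2)** If $t'<t$ and $i$ is the highest position in which they differ, then $R_i(t)=R_i(t')+1$, and $R_j(t)=R_j(t')$ for $j>i$.

*The game $B_n$.* There are states $v_{n-1},\dots,v_0$ and three terminal states with payoffs $1,-1,0$. Play starts in $v_{n-1}$, and $v_{-1}$ denotes the terminal with payoff $0$. The actions are the four elements of $\mathbb Z_4$, an action $\top$, and $10n^2$ *idle* actions. Put
$$\delta=\frac1{10n},\qquad \eta=\frac\delta5,\qquad \mathrm{lo}_i=\frac12+(i+1)\delta,\qquad \mathrm{hi}_i=1-(i+1)\delta .$$
Thus $\mathrm{lo}_i\le0.6$ and $\mathrm{hi}_i\ge0.9$ for $i<n$.

Suppose the players choose $a$ and $b$ in $v_i$. If $a=b\in\mathbb Z_4$, play moves to $v_{i-1}$. Otherwise it moves to $v_{i-1}$ with probability $\eta$. With the remaining probability it ends at $1$ or $-1$, with conditional expectation $\rho_i(a,b)$ given by Table 2.

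| $a$ | $b$ | $\rho_i(a,b)$ |
|---|---|---|
| $b+1$ | $1$ or $3$ | $\mathrm{lo}_i$ |
| $b+1$ | $0$ or $2$ | $\mathrm{hi}_i$ |
| $b+2$ | in $\mathbb Z_4$ | $0$ |
| in $\mathbb Z_4$ | idle | $(1+[a=0])/2$ |
| idle | idle | $0$ |
| $\top$ | not $\top$ | $1/4$ |

*Table 2: Payoffs in state $v_i$ of $B_n$.*

The current state determines the sequence of states before it, so a pure strategy is a choice of one action per state.

*Optimal strategies.* Playing $\top$ everywhere gives a nonnegative payoff against every strategy. It therefore forms a pure equilibrium with itself.

*The counter.* Let $s_t$ play $R_i(t)\bmod4$ in $v_i$. The game is self-similar in the manner of [5]. The players first count through the subgame below $v_{n-1}$. Only when its value has dropped is it profitable to switch in $v_{n-1}$, and after that switch they count through the subgame again. Appendix A illustrates this.

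**Proposition 5.** *The strategies $s_0,\dots,s_{2^n-1}$ form a ladder in $B_n$. Every strategy that uses only idle actions is an entry.*

*Proof.* Every $v_i$ is reached with positive probability whatever the players do. So a strategy is a best response exactly if it chooses an optimal action in every state, as found by backward induction. Unless $a=b\in\mathbb Z_4$, the value of playing $a$ against $b$ in $v_i$ is within $2\eta$ of $\rho_i(a,b)$.

For (L1), fix $t<2^n-1$ and let $z\le n-1$ be its lowest zero position. Let $V_i$ be the optimal value against $s_t$ from $v_i$, and let $b$ be the action of $s_t$ there. Playing $b+1$ gives at least $\mathrm{lo}_i-2\eta>1/2$. Actions other than $b$ and $b+1$ give at most $1/4+2\eta<1/2$. So we only need to compare $b+1$ with $b$, which gives $V_{i-1}$. We do so by induction on $i$, using $\delta>4\eta$.

- Let $i\le z$. Then $V_{i-1}\le\mathrm{lo}_{i-1}+2\eta<\mathrm{lo}_i-2\eta$, where for $i=0$ we use $V_{-1}=0$. Hence $b+1$ is the only optimal action. If $i<z$, then $b$ is odd and $V_i\le\mathrm{lo}_i+2\eta$. If $i=z$, then $b$ is even and $V_z\ge\mathrm{hi}_z-2\eta$.
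- Let $i>z$. Then $V_{i-1}=V_z\ge\mathrm{hi}_z-2\eta>\mathrm{hi}_i+2\eta$. Hence $b$ is the only optimal action, and $V_i=V_z$.

By (C1), the unique best response is $s_{t+1}$. Its payoff is $V_z>1/2$.

For (L2), let $t'<t$ and take $i$ from (C2). Play reaches $v_i$ with certainty, so $u(s_t,s_{t'})\ge\mathrm{lo}_i-2\eta>0$.

Against an idle action, play continues with probability $\eta$ whatever the reply. So the only optimal reply is $0$. Against a strategy that is idle everywhere, $s_0$ obtains at least $1-2\eta$ and every $s_t$ obtains at least $1/2-2\eta$. ∎

Two random strategies are idle everywhere with probability at least $1-2n\cdot5/(10n^2)=1-1/n$. In that case their payoff against each other is $0$. Lemma 4 now gives part 1 of Theorem 2.

## 5 Adapted counterexample for extensive-form games

The game $B_n$ is small because different pairs of actions lead to the same state. Its game tree is exponentially large. We now build a counter in which each player moves only once.

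*The game $H_n$.* Let $k=96n^2$. Chance draws a prime $p$ uniformly from the first $k$ odd primes, and independently a level $i$ uniformly from $\{0,\dots,n-1\}$. With probability $1/2$ it sets $j=i$, and otherwise it draws $j$ uniformly from the same range. The distribution of $(i,j)$ is symmetric.

Player 1 sees only the *type* $(p,i)$, and player 2 sees only $(p,j)$. They simultaneously choose actions
$$a=(c,r,e),\qquad b=(c',r',e')\qquad\text{in }\ \mathbb Z_p\times\mathbb Z_{2p}\times\{0,1\}.$$
We call the components the *clock*, the *register* and the *carry*. Let $F(i,a;j,b)$ be one twelfth of the sum of the terms in Table 3. Then $0\le F\le1$. Player 1 receives
$$F(i,a;j,b)-F(j,b;i,a).$$

| Term | Purpose |
|---|---|
| $8\,[c=c'+1]$ | advance the clock |
| $2\,[c=c'+1]\,[i=j]\,[r=r'+e']$ | update the register |
| $[c=c'+1]\;e\left(\frac1{4n}-[j<i]\,[r'+e'\text{ is even}]\right)$ | compute the next carry |
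| $[i=j]\,[r=r'+1]$ | beat older counter values |

*Table 3: The terms of $12F$. Clocks are compared modulo $p$ and registers modulo $2p$.*

The largest prime used is $O(n^2\log n)$, and a type $(p,i)$ has $4p^2$ actions. So $H_n$ has $O\big(kn^2(n^2\log n)^4\big)=O(n^{13})$ nodes.

The last term uses two standard ideas: fingerprinting modulo a random prime [8], and comparing numbers through equality tests on their prefixes [16]. The other three terms make it profitable to report correct fingerprints.

*The counter.* Let $E_i(t)=R_i(t+1)-R_i(t)$, and define
$$s_t(p,i)=\big(t\bmod p,\ \ R_i(t)\bmod 2p,\ \ E_i(t)\big).$$

**Proposition 6.** *The strategies $s_0,\dots,s_{2^n-1}$ form a ladder in $H_n$.*

We prove the two conditions in two observations, with the margin $\zeta=1/(48kn^2)$.

**Observation 7.** *We have $u(s_{t+1},s_t)\ge1/2$, and $u(x,s_t)\le u(s_{t+1},s_t)-\zeta$ for every pure strategy $x\ne s_{t+1}$.*

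*Proof.* A best response can be determined separately for each type $(p,i)$. Whatever $j$ is, the opponent's clock is $t\bmod p$.

An action with $c\ne t+1$ earns at most $1/12$. If $c=t+1$, then $c'\ne c+1$ because $p$ is odd. So the opponent can collect only the last term, and the action earns at least $(7-1)/12=1/2$.

Now fix $c=t+1$. At level $j$ the opponent has $r'+e'=R_j(t+1)\bmod2p$. Let $m$ be the number of levels $j<i$ for which $R_j(t+1)$ is even, and let $w=\Pr(j=i\mid i)\ge1/2$. Twelve times the expected payoff of the type is
$$8+w\Big(2[r=R_i(t+1)]+[r=R_i(t)+1]-[r=R_i(t)-1]\Big)+e\,\frac{1-2m}{4n},$$
where the equalities are modulo $2p$. The factor after $w$ is at least $2$ for $r=R_i(t+1)$, and at most $1$ otherwise. The best carry is $e=[m=0]$, which equals $E_i(t+1)$ by (C1).

Thus $s_{t+1}(p,i)$ is better than every other action by at least $1/(48n)$. Each type has probability $1/(kn)$, which gives the margin $\zeta$. ∎

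**Observation 8.** *If $0\le t'<t<2^n$, then $u(s_t,s_{t'})\ge1/(48n)\ge\zeta$.*

*Proof.* Put $d_i=R_i(t)-R_i(t')$, so that $1\le d_i+1\le2^n$. By (C2), some level has $d_i=1$. With probability at least $1/(2n)$, both players are given this level, and then $s_t$ collects the last term of Table 3. So the expected value of $F$ in favour of $s_t$ is at least $1/(24n)$.

The value of $F$ in favour of $s_{t'}$ is zero unless $t'\equiv t+1\pmod p$, or $i=j$ and $R_i(t')\equiv R_i(t)+1\pmod{2p}$. This requires $p$ to divide $d_0+1$ or $d_i+1$. Each of these numbers has at most $n$ prime divisors, so this happens with probability at most $2n/k$. Since $F\le1$,
$$u(s_t,s_{t'})\ge\frac1{24n}-\frac{2n}k=\frac1{48n}.$$
This also completes the proof of Proposition 6. ∎

*Random initial strategies.* For a pure strategy $x$ of $H_n$, let $\theta(x)$ be the fraction of types at which $x$ agrees with $s_0$. A payoff of $\theta(x)$ can be implemented in the tree by paying $1$ if the action at the drawn type is that of $s_0$.

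Extend $H_n$ by a private first move. Each player chooses between playing $H_n$, an action $\top$, and $4n$ idle actions. A strategy $x$ of $H_n$ earns $(1+\theta(x))/2$ against an idle action. Two idle actions tie, and $\top$ earns $1/4$ against everything else.

Then $(\top,\top)$ is an equilibrium, the $s_t$ still form a ladder, and every idle action is an entry. Two random strategies are both idle with probability at least $1-1/n$. Lemma 4 gives part 2 of Theorem 2.

Since $1/\zeta$ is polynomial in $n$, the counter also tolerates inexact computation.

**Corollary 9.** *Run Algorithm 1 on $H_n$ from $(s_0,s_0)$ with $\varepsilon\le1/3$. Allow strategies in the populations to have gain up to $\xi=\zeta^2/8$ in line 2, and allow responses within $\xi$ of optimal in line 3. Then the run still takes at least $2^n$ iterations.*

*Proof.* Suppose both populations are $\{s_0,\dots,s_t\}$, with $t<2^n-1$. Let $\alpha$ be the sum of the weights that $\sigma$ and $\tau$ put outside $s_t$. By Observation 8, $\zeta\alpha\le u(s_t,\tau)+u(s_t,\sigma)\le2\xi$, so $\alpha\le\zeta/4$. By Observation 7, $s_{t+1}$ is better than every other response by at least $\zeta-3\alpha>\xi$. Its gain is at least $1/2-3\alpha>1/3$. So both players add it. ∎

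## 6 Concluding the proof

It remains to allow arbitrary initial strategies. There are two obstacles. An initial strategy may lie at the end of the counter, or may not be a counter value at all. Moreover, our analysis of the counter requires both players to enter it in the same iteration.

We use rock–paper–scissors for both purposes. For integers $a,b$, let $\operatorname{rps}(a,b)=[a\equiv b+1]-[b\equiv a+1]$, with congruences modulo $3$. Let $\mu$ be a nonnegative weighting of the three residues, with total weight $m$. Then $\operatorname{rps}(a,\mu)+2\operatorname{rps}(a-1,\mu)=m-3\mu(a)$, and hence
$$\max_a\operatorname{rps}(a,\mu)\ \ge\ \frac m3-\min_a\mu(a).\tag{1}$$

*The local game.* Let $\kappa=1/40$. The local game of length $\ell$ has three kinds of pure strategies:

- the *numbers* $0,\dots,\ell+2$, of which $\ell,\ell+1,\ell+2$ are called *final*;
- the pure strategies of $H_n$;
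- a strategy $\top$.

Its payoff $h$ is given in Table 4 and satisfies $|h|\le1$. The numbers form a variant of the bigger-number game of [17] that ends in rock–paper–scissors.

| $x$ | $y$ | $h(x,y)$ |
|---|---|---|
| number larger than $y$ | non-final number | $\frac12+\frac1{2(x-y)}$ |
| final number | final number | $\frac12\operatorname{rps}(x,y)$ |
| strategy of $H_n$ | number | $\kappa(2+\theta(x))$ |
| strategy of $H_n$ | strategy of $H_n$ | $u(x,y)$ |
| $\top$ | not $\top$ | $\kappa$ |

*Table 4: The local game. Here $u$ is the payoff of $H_n$.*

We first show that players in the local game can overtake each other by a constant margin only a bounded number of times. The bound does not depend on $n$. Threshold patterns of this kind are used to bound iterations in [2], and the proof is the classical estimate for triangular sign patterns (see [10]).

**Lemma 10.** *Let $K=K(\ell)$ be the least integer greater than $\exp\big(1+\pi(2\ell+16)/\kappa\big)$. The local game has no mixed strategies $\mu_1,\dots,\mu_K,\nu_1,\dots,\nu_K$ such that $h(\mu_a,\nu_b)\ge\kappa/2$ for $a>b$ and $h(\mu_a,\nu_b)\le-\kappa/2$ for $a<b$.*

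*Proof.* For a matrix $A$, let $\gamma_2(A)$ be the least $D$ such that $A(x,y)=\langle\phi(x),\psi(y)\rangle$ for Euclidean vectors of squared length at most $D$. This is a norm on matrices (see [12]).

A matrix of the form $\alpha(x)\beta(y)[f(x)=g(y)]$ with $|\alpha|,|\beta|\le1$ has norm at most $1$: take scaled unit vectors indexed by the values of $f$ and $g$. For fixed $(p,i,j)$, each term of Table 3, divided by $12$, has this form. Averaging over chance gives $\gamma_2(u)\le8$. The matrix $h$ arises from $u$ by adding $\ell+4$ rows and $\ell+4$ columns, each of norm at most $1$. So $\gamma_2(h)\le D:=2\ell+16$. The vectors extend to mixed strategies by averaging, with the same bound on their lengths.

Hilbert's inequality [7] states that $\big|\sum_{a\ne b}v_aw_b/(a-b)\big|\le\pi\|v\|_2\|w\|_2$ for real vectors $v,w$. Applying it in each coordinate of $\phi,\psi$ and then using Cauchy–Schwarz gives
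$$\sum_{a\ne b}\frac{h(\mu_a,\nu_b)}{a-b}\le\pi KD.$$
Under the assumed sign pattern, the left side is at least
$$\frac\kappa2\sum_{a\ne b}\frac1{|a-b|}=\kappa K\Big(\sum_{d=1}^K\frac1d-1\Big)\ge\kappa K(\ln K-1).$$
This contradicts the choice of $K$. ∎

*The game $G_n$.* Put $\ell_1=5$ and $\ell_{q+1}=2K(\ell_q)+5$ for $q=1,2$. Let $h_q$ be the payoff of the local game of length $\ell_q$, and let $\lambda=1/1000$. A pure strategy of $G_n$ is a pair $(q,x)$, consisting of a *copy* $q\in\{1,2,3\}$ and a strategy $x$ of its local game. The payoff is
$$U\big((q,x),(q',y)\big)=\tfrac12\operatorname{rps}(q,q')+\lambda^4\big([x=0]-[y=0]\big)+[q=q']\,\lambda^q\big(h_q(x,y)-2[x=0]+2[y=0]\big).$$
The last two summands together have absolute value at most $4\lambda$.

In the tree, each player privately chooses a copy together with a number, $\top$, or the option of playing $H_n$. Then chance draws $(p,i,j)$, and each player who chose $H_n$ sees their type and acts. The $\ell_q$ are absolute constants, so the tree has $O(n^{13})$ nodes. Its payoffs lie in $[-1,1]$, and all payoffs and probabilities are rationals with $O(\log n)$ bits.

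*Optimal strategies.* The uniform mixture of $(1,\top),(2,\top),(3,\top)$ has nonnegative payoff against every pure strategy, since $2\lambda^3/3>\lambda^4$. So it forms an equilibrium with itself.

Theorem 1 now follows from the next proposition.

**Proposition 11.** *Every run on $G_n$ with $\varepsilon\le10^{-12}$ takes more than $2^n$ iterations.*

*Proof.* Fix a run, and fix a copy $q^*$ that contains neither $x_0$ nor $y_0$. We show that the run begins with the following phases:

1. at most four iterations, after which both players own a strategy in every copy;
2. iterations after which both players own all final numbers of $q^*$;
3. one iteration in which both add $(q^*,s_0)$;
4. $2^n-1$ iterations in which both climb the ladder in $q^*$.

We need five observations. Statements about player 1 also hold for player 2 by symmetry. Write $X_q,Y_q$ for the sets of local strategies that the players own in copy $q$ at the start of an iteration. Call the iteration *opening* if one of these six sets is empty.

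**Observation 12.** *There are at most four opening iterations, and the run does not stop in them. In every later iteration, both $\sigma$ and $\tau$ give each copy a probability in $[1/4,1/2]$.*

*Proof.* The gains of the two best responses sum to $\max_xU(x,\tau)+\max_yU(y,\sigma)$. Both maxima are nonnegative by symmetry. In an opening iteration, one of them is at least $1/6-4\lambda$ by (1). So some player gains at least $1/12-2\lambda>8\lambda$.

Payoffs of two strategies in the same copy differ by at most $8\lambda$. Hence this player adds a strategy in a copy where they owned none. This can happen at most four times.

Afterwards, each player can guarantee $-4\lambda$ in the restricted game by mixing the copies uniformly. So $U(\sigma,\tau)\le4\lambda$. As player 1 owns a strategy in each copy $q$, the distribution $\bar\tau$ that $\tau$ induces on copies satisfies $\frac12\operatorname{rps}(q,\bar\tau)-4\lambda\le4\lambda$. By (1), each copy has probability at least $1/3-16\lambda\ge1/4$, and hence at most $1/2$. ∎

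Let $\sigma_q,\tau_q$ denote $\sigma,\tau$ conditioned on copy $q$. After the opening, we can write
$$U\big((q,x),\tau\big)=C_q+\bar\tau(q)\,\lambda^q\big(h_q(x,\tau_q)-\omega_q[x=0]\big).\tag{2}$$
Here $C_q$ does not depend on $x$, and $\omega_q=2-\lambda^{4-q}/\bar\tau(q)\in[3/2,2]$.

The *local gain* of player 1 in $q$ is the maximum of the last bracket in (2) over all local strategies, minus its maximum over $X_q$. It lies in $[0,4]$. Since $\sigma$ uses copy $q$, the strategies in the support of $\sigma_q$ attain the maximum over $X_q$. So the best gain available in $q$ is $\bar\tau(q)\lambda^q$ times the local gain.

We call a player *busy* in $q$ if their local gain there is at least $\kappa/2$. We call $q$ *closed* if $\top\in X_q\cap Y_q$.

**Observation 13.** *After the opening, the following hold for each copy $q$.*

- **(a)** *If $X_q=\{0\}$, then player 1 is busy in $q$. Otherwise $\sigma_q$ does not use $0$, and $h_q(\sigma_q,\tau_q)\ge h_q(x,\tau_q)$ for all $x\in X_q\setminus\{0\}$.*
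- **(b)** *If a player is busy in $q$, then the run does not stop, and this player's best response lies in a copy $q'\le q$.*
- **(c)** *If a strategy $s\ne0$ in $X_q\cap Y_q$ has positive payoff $h_q$ against all other strategies in $X_q\cup Y_q$, then $\sigma_q=\tau_q=s$. In particular, both local gains in a closed copy are zero.*

*Proof.* We have $h_q(0,\cdot)\le0$. So the bracket in (2) is at most $-3/2$ for $x=0$, and at least $-1$ otherwise. This gives (a).

A player who is busy in $q$ can gain at least $\lambda^q\kappa/8>10^{-12}$ there. In a later copy the gain is at most $2\lambda^{q+1}<\lambda^q\kappa/8$. This gives (b).

For (c), part (a) yields $h_q(s,\tau_q)+h_q(s,\sigma_q)\le0$, which forces $\sigma_q=\tau_q=s$. In a closed copy this applies to $s=\top$, and no strategy has positive payoff against $\top$. ∎

**Observation 14.** *After the opening, suppose $q$ is not closed and player 1 is not busy in $q$. Then $h_q(\sigma_q,y)\ge\kappa/2$ for every $y\in Y_q$. In particular, some player is busy in every copy that is not closed.*

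*Proof.* By Observation 13(a), $\sigma_q$ does not use $0$, and the local gain is at least $h_q(\top,\tau_q)-h_q(\sigma_q,\tau_q)$.

Suppose $\top\in Y_q$. Then $\top\notin X_q$, so $h_q(\tau_q,\sigma_q)\ge h_q(\top,\sigma_q)=\kappa$. As $h_q(\top,\tau_q)\ge0$, player 1 would be busy. Hence $\top\notin Y_q$. It follows that $h_q(\top,\tau_q)=\kappa$, and so $h_q(\sigma_q,\tau_q)>\kappa/2$.

For $y\in Y_q\setminus\{0\}$, Observation 13(a) for player 2 gives $h_q(\sigma_q,y)\ge h_q(\sigma_q,\tau_q)$. For $y=0$, every strategy other than $0$ earns at least $\kappa$.

Finally, if neither player were busy, then $h_q(\sigma_q,\tau_q)$ and its negative would both be positive. ∎

From now on write $h=h_{q^*}$ and $\ell=\ell_{q^*}$, and let $\sigma^*,\tau^*$ be the strategies conditioned on $q^*$. Call an iteration *early* if $X_{q^*}\cup Y_{q^*}$ contains only numbers. This definition also applies to opening iterations, and the first iteration is early.

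**Observation 15.** *In an early iteration, let $(q^*,x)$ be a best response of player 1, with $x\ne0$. Then $\bar\tau(q^*)>0$, and $x$ maximizes $h(\cdot,\tau^*)$ among the strategies other than $0$. If $b=\max Y_{q^*}<\ell$, then $x$ is a number and $x\le b+1$.*

*Proof.* If $\bar\tau(q^*)=0$, then $(q^*,0)$ is better by $\lambda^4$. Otherwise, for $x\ne0$, the payoff $U((q^*,x),\tau)$ is a strictly increasing affine function of $h(x,\tau^*)$.

Now let $b<\ell$. Against each number $y\le b$, the number $b+1$ earns more than every larger number, and more than $1/2$. Strategies of $H_n$ and $\top$ earn at most $3\kappa$. ∎

For a distribution $\mu$ on numbers, let $f(\mu)$ be the largest payoff $h(a,\mu)$ of a final number $a$.

**Observation 16.** *Let $m$ be the weight of $\mu$ on final numbers. Then $f(\mu)\ge(1-m)/2\ge0$, and every final number earns at least $-2f(\mu)$ against $\mu$. If $f(\mu)<1/6$, then $\mu$ uses all three final numbers.*

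*Proof.* Let $\mu'$ be the restriction of $\mu$ to the final numbers. A final number $a$ earns at least $(1-m)/2+\operatorname{rps}(a,\mu')/2$. So the three payoffs sum to at least $3(1-m)/2\ge0$, which gives the first two claims. If $\mu$ omits a final number, then (1) gives $f(\mu)\ge(1-m)/2+m/6\ge1/6$. ∎

*Both players collect the final numbers.* By Observations 12 and 14, the run does not stop in an early iteration. Since it terminates, there is a last early iteration. In it some player, say player 1, adds a strategy of $q^*$ that is not a number.

This strategy earns at most $3\kappa$ against $\tau^*$. So $f(\tau^*)\le3\kappa<1/6$ by Observation 15, and player 2 owns all three final numbers by Observation 16. By Observation 15, the largest number owned in $q^*$ starts at $0$ and, while it is below $\ell$, grows by at most one per iteration. Since $\ell\ge5$, the opening is over.

Player 2 could add $\ell+2$ only after player 1 owned a final number, again by Observation 15. Observations 13(a) and 16 now give
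$$f(\sigma^*)\le h(\tau^*,\sigma^*)=-h(\sigma^*,\tau^*)\le2f(\tau^*)\le6\kappa<\frac16 .$$
So player 1 owns all three final numbers as well.

Let $t_0$ be the first iteration at whose start both players own all final numbers of $q^*$. We have shown that $t_0$ exists and is early. It comes after the opening, by the same bound on the growth of the numbers.

*The copies $q<q^*$ are closed in iteration $t_0$.* Suppose that in an early iteration a player adds a number of $q^*$ that is at least $a$, where $1\le a\le\ell$. By Observation 15, the opponent owns a number that is at least $a-1$. That number was added in an earlier iteration, since $q^*$ contains neither initial strategy.

Tracing back from a final number, we find $\ell+1$ iterations before $t_0$ in which the players alternately choose a best response in $q^*$. At most the first four of these are opening iterations.

Fix $q<q^*$, and suppose $q$ is not closed in iteration $t_0$. Then it was not closed earlier either. Put $K=K(\ell_q)$. Since $\ell\ge2K+5$, we obtain alternating iterations $t_1<\dots<t_{2K}$ between the opening and $t_0$. In each of them, the player who responds in $q^*$ is not busy in $q$, by Observation 13(b).

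Let $\mu_a$ be the strategy of that player in iteration $t_{2a-1}$, conditioned on $q$. Define $\nu_b$ in the same way for iteration $t_{2b}$. If $a>b$, then $\nu_b$ is supported on strategies that the opponent owns in iteration $t_{2a-1}$. So $h_q(\mu_a,\nu_b)\ge\kappa/2$ by Observation 14. In the same way, $h_q(\nu_b,\mu_a)\ge\kappa/2$ if $a<b$. This contradicts Lemma 10.

Thus all copies $q<q^*$ are closed from iteration $t_0$ on. By Observation 13(b) and (c), a player who is busy in $q^*$ from then on must respond in $q^*$.

*Iteration $t_0$.* Observation 13(a) gives $f(\tau^*)\le h(\sigma^*,\tau^*)$ and $f(\sigma^*)\le-h(\sigma^*,\tau^*)$. By Observation 16, all these quantities are zero, and $\sigma^*,\tau^*$ use only final numbers.

Against either of them, every number earns at most $0$, and $\top$ earns $\kappa$. The strategy $s_0$ earns $3\kappa$, and every other strategy of $H_n$ earns less. So both players are busy in $q^*$, and both add $(q^*,s_0)$.

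*The next $2^n-1$ iterations.* Suppose that $X_{q^*}$ and $Y_{q^*}$ each consist of numbers and $s_0,\dots,s_t$, with $t<2^n-1$. The strategy $s_t$ beats every number, and it beats $s_0,\dots,s_{t-1}$ by (L2). So $\sigma^*=\tau^*=s_t$ by Observation 13(c).

Against $s_t$, numbers have negative payoff and $\top$ earns $\kappa$. By (L1), the unique best local strategy is $s_{t+1}$, with local gain at least $1/2$. So both players are busy in $q^*$, and both add $(q^*,s_{t+1})$.

Hence the run stops in none of the iterations $t_0,\dots,t_0+2^n-1$. This proves Proposition 11, and Theorem 1 with $\varepsilon_0=10^{-12}$. ∎

## 7 Discussion

No choice of initial pure strategies and no tie-breaking rule makes the double oracle algorithm polynomial on zero-sum extensive-form games. The difficulty is not a large support or a high accuracy. It arises because the restricted equilibrium concentrates on the newest counter value, and exploiting that value pays more than playing optimally. For the same reason, Theorem 2 extends to any rule in line 2 that returns a strict pure equilibrium of the restricted game whenever there is one.

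We have not optimized the parameters. The lengths $\ell_2$ and $\ell_3$ are enormous constants, although Theorem 2 does not need them. In terms of the number $N$ of nodes, Theorem 1 gives $2^{\Omega(N^{1/13})}$ iterations, whereas adversarial choices give $2^{\Omega(N)}$ [17]. Whether every run can be forced to take $2^{\Omega(N)}$ iterations remains open. Our trees also use private information, so the case of games that are both fully observable and trees is not settled.

Finally, the counter relies on both players adding a response to the same restricted equilibrium. Our proofs do not cover alternating updates or the anytime variant of [14].

## A Example

**Example 17.** In $B_2$ we have $\eta=0.01$, $\mathrm{lo}_0=0.55$, $\mathrm{hi}_0=0.95$ and $\mathrm{hi}_1=0.9$. Write a strategy as its pair of actions in $(v_1,v_0)$. The ladder is
$$s_0=(0,0),\qquad s_1=(0,1),\qquad s_2=(1,2),\qquad s_3=(1,3).$$

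Against $s_0$, the best action in $v_0$ is $1$, with value $0.99\cdot0.95=0.9405$. Switching in $v_1$ as well would give only $0.99\cdot0.9+0.01\cdot0.9405\approx0.900$. So the responder postpones that switch and plays $s_1$.

Against $s_1$, the value of $v_0$ drops to $0.99\cdot0.55=0.5445$. Now the switch in $v_1$ gives about $0.896$, so the best response is $s_2$.

Against $s_2$, the value of $v_0$ is $0.9405$ again. The players return to the subgame and add $s_3$. Throughout these iterations, the optimal strategy $(\top,\top)$ would earn only about $0.25$.
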